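\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Deg}{{\rm Deg}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Degrees of spherical Fano varieties}
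\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the order of growth of the anticanonical degrees of nonsingular, and more generally locally factorial, spherical Fano varieties. In dimension $n$ and rank at most $r$, the logarithm of the largest degree is $rn\log(2n/r)$, up to absolute constant factors. In particular, the largest degree in dimension $n$ is $\exp(\Theta(n^2))$. This sharpens the estimates $n^{O(n^2)}$ of Debarre and Pasquier for toric and horospherical varieties, and extends them to all spherical varieties. We prove also a lower bound of optimal order for the alpha invariant.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{KMM}, Koll\'ar, Miyaoka and Mori bounded the degree $(-K_X)^n$ of an $n$-dimensional Fano manifold $X$ by a doubly exponential function of $n$. How fast the degree can really grow was investigated by Debarre in \cite{D}. Using towers of projective bundles, he showed that its $n$-th root has no polynomial bound. In the other direction, he proved $(-K_X)^n\leq n!\,n^{\rho n}$ for toric Fano manifolds of Picard number $\rho\geq2$. As $\rho\leq 2n$ by \cite{C}, this is an estimate of the form $n^{O(n^2)}$. Pasquier \cite{P} obtained an estimate of the same form for locally factorial horospherical Fano varieties. For general spherical Fano varieties, there is a finiteness theorem of Alexeev and Brion \cite{AB}, but the size of their degrees has remained undetermined.

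In this article we find the order of growth for all locally factorial spherical Fano varieties. We show that the largest degree in dimension $n$ and rank at most $r$ lies between
$$(2n/r)^{rn/6}\quad\mbox{ and }\quad(2n/r)^{36rn}$$
for all $1\leq r\leq n$ (Theorem \ref{t.degree}). With no condition on the rank, it lies between $3^{n^2/6}$ and $2^{36n^2}$ (Corollary \ref{c.degree}).

The degree is controlled by the determinants formed by the valuations of Borel-stable divisors. The part of the valuation cone where the anticanonical support function is small has small volume, because it is covered by few unimodular simplices. For a toric variety, this bounds the determinants at once (Remark \ref{r.toric}). The difficulty in general is that the valuations of colors can lie outside the valuation cone, where local factoriality gives no such control. We overcome it by finding a short vector deep inside the cone (Proposition \ref{p.deep}) and using it to translate a box spanned by arbitrary valuations into the cone (Proposition \ref{p.det}). The existence of this vector is derived, by linear programming duality, from an inequality of Gagliardi, Hofscheier and Pearson \cite{GHP}.

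The same determinants control the singularities of anticanonical divisors. This leads to a lower bound for the alpha invariant, whose logarithm is again of optimal order for every rank (Theorem \ref{t.alpha}).

We do not determine the best constants in the exponents. Moreover, our arguments need the group action, and they do not decide whether arbitrary Fano manifolds satisfy the same estimates (Conjecture \ref{c.general}).

\section{Spherical Fano varieties and their anticanonical polytopes}

\begin{definition}\label{d.spherical}
We work over $\C$. Let $G$ be a connected reductive group and let $B\subset G$ be a Borel subgroup. A normal $G$-variety $X$ is {\em spherical} if $B$ has a dense orbit in $X$. The weights of the $B$-eigenfunctions in $\C(X)$ form a lattice $M$, whose rank is the {\em rank} of $X$. A {\em Fano variety} is a normal projective variety whose anticanonical divisor is Cartier and ample. For $1\leq r\leq n$, let $\Deg(n,r)$ be the supremum of $(-K_X)^n$ over all locally factorial Fano varieties $X$ of dimension $n$ that are spherical of rank at most $r$ for some $G$.
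\end{definition}

Our lower bounds come from the following variant of the towers in \cite{D}.

\begin{example}\label{e.tower}
Write $n=\ell_1+\cdots+\ell_r$ with $\lfloor n/r\rfloor\leq\ell_1\leq\cdots\leq\ell_r$. Let $x_{j,i}$, $1\leq j\leq r$, $1\leq i\leq\ell_j$, be the coordinates on $\R^n$. Put $x_{0,1}=1$ and
$$x_{j,0}:=1+\ell_j\,x_{j-1,1}-(x_{j,1}+\cdots+x_{j,\ell_j}).$$
The inequalities $x_{j,i}\geq0$, $1\leq j\leq r$, $0\leq i\leq\ell_j$, define a polytope $\Delta$. The functions $x_{j,0},\ldots,x_{j,\ell_j}$ have positive sum on $\Delta$, so the vertices of $\Delta$ are obtained by letting all but one of them vanish for each $j$. By block triangularity, the linear parts of the $n$ functions chosen in this way form a lattice basis. All the $x_{j,i}$ take the value $1$ at $(1,\ldots,1)$. Thus $\Delta$ is the anticanonical polytope of a nonsingular toric Fano variety $X$.

In Cox coordinates $z_{j,i}$, the variety $X$ is the quotient of $\prod_j(\C^{\ell_j+1}\setminus\{0\})$ by $(\C^\times)^r$. The $j$-th factor acts with weight $1$ on the $j$-th block and, if $j\geq2$, with weight $-\ell_j$ on $z_{j-1,1}$. Let $\C^\times\times\GL(\ell_j)$ act on the $j$-th block, the first factor on $z_{j,1}$ and the second on the other coordinates. Under the product of these groups, the Cox space is spherical of rank $2r$ and $X$ is spherical of rank $r$.

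Put $a_j=\ell_1\cdots\ell_j$. For $1\leq i\leq\ell_j$, let $p_{j,i}$ be the point with $x_{l,1}=a_l$ for $l<j$, with $x_{j,i}=a_j$, and with all other coordinates zero. These $n$ points and the origin belong to $\Delta$. Computing the volume of the simplex that they span, we obtain
$$(-K_X)^n=n!\,{\rm vol}(\Delta)\ \geq\ \prod_{j=1}^r a_j^{\ell_j}\ \geq\ \lfloor n/r\rfloor^{\sum_j j\ell_j}\ \geq\ \lfloor n/r\rfloor^{(r+1)n/2}.$$
\end{example}

For the upper bounds we need the combinatorial description of spherical varieties, for which \cite{T} is a general reference. From now on, $X$ is a locally factorial spherical Fano variety of dimension $n$, rank $r$ and Picard number $\rho$.

\begin{definition}\label{d.data}
Let $N$ be the lattice dual to $M$. A discrete valuation of $\C(X)$ determines an element of $N$ by restriction to $B$-eigenfunctions. The $G$-invariant valuations generate the {\em valuation cone}
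$$\sV=\{v\in N_\R \mid \la v,\sigma\ra\leq0\mbox{ for all }\sigma\in\Sigma\},$$
where $\Sigma\subset M$ is a linearly independent set of primitive vectors, the {\em spherical roots}. Let $\sD$ be the finite set of $B$-stable prime divisors of $X$, and let $\nu_D\in N$ be the element determined by $D\in\sD$. A member of $\sD$ which is not $G$-stable is a {\em color}.

Fix a maximal torus of $B$ and let $S$ be the set of simple roots. We say that $\alpha\in S$ {\em moves} $D$ if $D$ is not stable under the minimal parabolic subgroup of $\alpha$. Let $\sD(\alpha)$ be the set of colors moved by $\alpha$. Let $R_X$ be the set of positive roots whose support contains a simple root moving some color, and let $\kappa$ be the sum of the roots in $R_X$.
\end{definition}

In the next theorem, (i)--(v) are standard (see \cite{Kn}, \cite{B89}, \cite{B97}, \cite{L97} and \cite{T}), while (vi) is due to Gagliardi and Hofscheier \cite{GH}.

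\begin{theorem}\label{t.standard}
In the notation of Definition \ref{d.data}, the following hold.
\begin{itemize}
\item[(i)] The set $R_X$ has $n-r$ elements. The other positive roots are orthogonal to $M$ and to $\kappa$.
\item[(ii)] For a closed $G$-orbit $Y\subset X$, the vectors $\nu_D$ with $D\supset Y$ form a basis of $N$. The cones $\sC_Y$ generated by these bases cover $\sV$.
\item[(iii)] We have $-K_X=\sum_{D\in\sD}m_DD$ for positive integers $m_D$, with $m_D=1$ if $D$ is $G$-stable. Put $s_D(u):=m_D+\la\nu_D,u\ra$. Then
$$\Delta:=\{u\in M_\R\mid s_D(u)\geq0\mbox{ for all }D\in\sD\}$$
is a polytope.
\item[(iv)] For $k\geq1$, the $G$-module $H^0(X,-kK_X)$ is the direct sum of the simple modules of highest weight $k(\kappa+u)$, for $u\in\Delta\cap\frac1kM$. The corresponding $B$-eigensection has divisor $k\sum_Ds_D(u)D$.
\item[(v)] There is a projective $G$-equivariant resolution $\pi:\widetilde X\to X$ such that the complement $Z=\sum_iZ_i$ of the open orbit is a simple normal crossing divisor, the orbit closures are the strata of $(\widetilde X,Z)$, and the strict transform $\widetilde D$ of a color contains no orbit. We have $-K_{\widetilde X}=Z+\sum m_D\widetilde D$, where the sum is over the colors.
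\item[(vi)] We have $\rho\leq2n$. In particular, $|\sD|=r+\rho\leq3n$.
\end{itemize}
\end{theorem}

We also use Luna's description of the colors and the list of spherical roots (\cite{L97}, \cite{L01}, or Section 30 of \cite{T}).

\begin{theorem}\label{t.Luna}
For each $\sigma\in\Sigma$, either $\sigma$ or $2\sigma$ is a sum of at most two positive roots. A simple root $\alpha$ with $\sD(\alpha)\neq\emptyset$ is of one of the following types.
\begin{itemize}
\item[(a)] $\alpha\in\Sigma$ and $\sD(\alpha)=\{D,D'\}$, with $\nu_D+\nu_{D'}=\alpha^\vee|_M$, $m_D=m_{D'}=1$ and $\la\alpha^\vee,\kappa\ra=2$. For $E\in\sD(\alpha)$ and $\sigma\in\Sigma$, we have $\la\nu_E,\sigma\ra\leq1$, with equality if and only if $\sigma$ is a simple root moving $E$.
\item[(2a)] $2\alpha\in\Sigma$ and $\sD(\alpha)=\{D\}$, with $2\nu_D=\alpha^\vee|_M$ and $2m_D=\la\alpha^\vee,\kappa\ra$.
\item[(b)] $\sD(\alpha)=\{D\}$, with $\nu_D=\alpha^\vee|_M$ and $m_D=\la\alpha^\vee,\kappa\ra$.
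\end{itemize}
If distinct simple roots $\alpha,\beta$ move the same color, then either both are of type {\rm (a)}, or they are orthogonal roots of type {\rm (b)} with $\alpha+\beta\in\Sigma\cup2\Sigma$.
\end{theorem}

\begin{lemma}\label{l.roots}
In an irreducible root system, let $J$ be a set of $k\geq1$ simple roots and let $d$ be the number of positive roots whose support meets $J$. Then $k^2\leq2d$, and every root has height at most $d$. Furthermore, every root $\beta$ satisfies $\sum_\alpha|\la\alpha^\vee,\beta\ra|\leq9$, the sum being over the simple roots.
\end{lemma}

\begin{proof}
The sum of the simple roots along a path in the Dynkin diagram is a root. The paths with both ends in $J$ give $d\geq k(k+1)/2$. Starting from an element of $J$, we can reach the highest root by adding one simple root at a time. This produces a root of each height whose support meets $J$, proving the second assertion.

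In the usual coordinates for the classical types, a root is $\pm e_i$ or $\pm e_i\pm e_j$, possibly with $i=j$, and $\sum_\alpha|\la\alpha^\vee,e_i\ra|\leq3$. So the sum in the last assertion is at most $6$. It is at most $2+7$ in type $E$, at most $4\cdot2$ in type $F_4$ and at most $2\cdot3$ in type $G_2$.
\end{proof}

It follows from Theorem \ref{t.Luna} and Lemma \ref{l.roots} that
\begin{equation}\label{e.18}
\sum_{\alpha\in S}|\la\alpha^\vee,\sigma\ra|\leq18\quad\mbox{ for all }\sigma\in\Sigma.
\end{equation}

\section{Anticanonical divisors determined by spherical roots}

\begin{definition}\label{d.tail}
Let $\Delta_\Sigma$ be the set of points of $\Delta$ of the form $\vartheta=\sum_{\sigma\in\Sigma}c_\sigma\sigma$ with all $c_\sigma\geq0$. It is a rational polytope containing the origin. For a real number $t$, write $t^+=\max(t,0)$.
\end{definition}

We will show that $\Delta_\Sigma$ is small, even when $\Delta$ is very large. The starting point is the nonnegativity of the complexity of a log pair, proved by Brown, McKernan, Svaldi and Zong \cite{BMSZ}.

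\begin{theorem}\label{t.BMSZ}
Let $W$ be a $\Q$-factorial projective variety and let $\Gamma$ be an effective $\Q$-divisor such that $(W,\Gamma)$ is log canonical and $-(K_W+\Gamma)$ is nef. Then the sum of the coefficients of $\Gamma$ is at most $\dim W+\rho(W)$.
\end{theorem}

The following consequence and its method of proof are from \cite{GHP}. We include the argument for completeness.

\begin{proposition}\label{p.sum}
For $\vartheta\in\Delta_\Sigma$, we have $\sum_{D\in\sD}s_D(\vartheta)\leq n+\rho\leq3n$. In particular, $\sum_{D\in\sD}m_D\leq3n$.
\end{proposition}

\begin{proof}
We may assume that $\vartheta$ is rational. On the resolution of Theorem \ref{t.standard} (v), we have
$$-K_{\widetilde X}\ \sim_\Q\ \sum_i(1+\la\nu_{Z_i},\vartheta\ra)Z_i+\sum_{D\ {\rm color}}s_D(\vartheta)\widetilde D.$$
The coefficient of $Z_i$ is at most $1$, because $\nu_{Z_i}\in\sV$. The $G$-translates of $\widetilde D$ are linearly equivalent and have no common point, so $|\widetilde D|$ is base point free. Replace each $\widetilde D$ by the average of a large number of general members of $|\widetilde D|$. By Bertini's theorem, the resulting divisor $\widetilde\Gamma$ has simple normal crossing support and coefficients at most $1$.

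The divisor $\Gamma=\pi_*\widetilde\Gamma$ is effective, because $\vartheta\in\Delta$. From $K_{\widetilde X}+\widetilde\Gamma\sim_\Q0$, we get $K_X+\Gamma\sim_\Q0$ and $K_{\widetilde X}+\widetilde\Gamma=\pi^*(K_X+\Gamma)$. Hence $(X,\Gamma)$ is log canonical. A general member of $|\widetilde D|$ has no $\pi$-exceptional component, so the sum of the coefficients of $\Gamma$ is at least $\sum_{D\in\sD}s_D(\vartheta)$. Now apply Theorem \ref{t.BMSZ} and Theorem \ref{t.standard} (vi). The last assertion is the case $\vartheta=0$.
\end{proof}

We want to turn this sum over divisors into a sum over simple roots. A single color may be moved by many simple roots, but such a color is subject to a much stronger estimate.

\begin{lemma}\label{l.shared}
If a color $D$ is moved by more than $20$ simple roots, then $\la\nu_D,\vartheta\ra\leq2$ for all $\vartheta\in\Delta_\Sigma$.
\end{lemma}

\begin{proof}
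Let $\alpha_1,\ldots,\alpha_k$, $k\geq21$, be the simple roots moving $D$. If they were of type (b), then $\alpha_1^\vee$ and $\alpha_3^\vee$ would agree on $\alpha_1+\alpha_2\in M$, contrary to orthogonality. So they are all of type (a). Write $\sD(\alpha_i)=\{D,D_i\}$, so that $\nu_{D_i}=\alpha_i^\vee|_M-\nu_D$. The colors $D_i$ are distinct, since $\la\nu_{D_i},\alpha_i\ra=1$ and $\la\nu_{D_i},\alpha_j\ra<0$ for $j\neq i$.

Suppose that $\la\nu_D,\sigma\ra<0$ for some $\sigma\in\Sigma$. By (\ref{e.18}), at least three of the $\alpha_i$ are orthogonal to $\sigma$, and for these we have $\la\nu_{D_i},\sigma\ra>0$. Then $\sigma$ is a simple root moving three colors, which is impossible. Thus $\nu_D$ takes the value $1$ on the $\alpha_i$ and vanishes on the other spherical roots. For $\vartheta=\sum c_\sigma\sigma\in\Delta_\Sigma$, this gives
$$t:=\la\nu_D,\vartheta\ra=c_{\alpha_1}+\cdots+c_{\alpha_k}.$$

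For $\sigma\in\Sigma\setminus\{\alpha_i\}$, we have $\la\alpha_i^\vee,\sigma\ra\leq0$. This is clear if $\sigma\in S$, and otherwise follows from Theorem \ref{t.Luna} (a). Therefore
$$0\leq s_{D_i}(\vartheta)=1+\la\alpha_i^\vee,\vartheta\ra-t\leq1+2c_{\alpha_i}-t.$$
Summing over $i$, we obtain $(k-2)t\leq k$, whence $t\leq2$.
\end{proof}

\begin{definition}\label{d.weights}
For an irreducible component $F$ of the root system of $G$, put $d_F=|F\cap R_X|$. Then $\sum_Fd_F=n-r$. A component with $d_F=0$ is orthogonal to $M$, so it does not meet the support of any spherical root. We omit such components below.

For $\sigma\in\Sigma$, let $d_\sigma$ be the smallest $d_F$ among the components meeting the support of $\sigma$. For a color $D$, let $d_D$ be the largest $d_F$ among the components containing a simple root that moves $D$. Put $d_D=1$ if $D\in\sD$ is $G$-stable.
\end{definition}

\begin{proposition}\label{p.deep}
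There exist real numbers $y_D\geq0$ with $\sum_{D\in\sD}m_Dy_D\leq768\,n$, such that the vector $v_0=\sum_Dy_D\nu_D$ satisfies
$$\la v_0,\sigma\ra\leq-\frac1{d_\sigma}\quad\mbox{ for all }\sigma\in\Sigma.$$
\end{proposition}

\begin{proof}
Consider the linear program of maximizing $\sum_\sigma c_\sigma/d_\sigma$ subject to
$$c_\sigma\geq0\quad\mbox{ and }\quad-\sum_\sigma c_\sigma\la\nu_D,\sigma\ra\leq m_D\ \mbox{ for all }D\in\sD.$$
These constraints say that $\vartheta=\sum c_\sigma\sigma$ belongs to $\Delta_\Sigma$. The dual program is to minimize $\sum m_Dy_D$ subject to $y_D\geq0$ and the required inequalities for $v_0$. By duality, it suffices to prove $\sum_\sigma c_\sigma/d_\sigma\leq768\,n$ for all $\vartheta\in\Delta_\Sigma$.

Let $k_D$ be the number of simple roots moving $D$. A simple root moves at most two colors, and it belongs to $R_X$ if it moves one. Thus $\sum_Dk_D\leq2n$. Using Proposition \ref{p.sum} for the colors with $k_D\leq20$ and Lemma \ref{l.shared} for the others, we deduce from Theorem \ref{t.Luna} that
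$$\sum_{\alpha\in S}\la\alpha^\vee,\vartheta\ra^+\ \leq\ 2\sum_Dk_D\la\nu_D,\vartheta\ra^+\ \leq\ 2(20\cdot3n+2\cdot2n)=128\,n.$$

Expand $\vartheta$ in simple roots, and let $h_F$ be the sum of the coefficients of the simple roots in $F$. Then $2h_F=\sum_\beta\la\beta^\vee,\vartheta\ra$, where $\beta$ runs over the positive roots of $F$. Only the $d_F$ roots in $R_X$ contribute. The coefficients of a positive coroot in the simple coroots lie between $0$ and $6$, so
$$h_F\leq3\,d_F\sum_{\alpha\in S\cap F}\la\alpha^\vee,\vartheta\ra^+.$$
Finally, the nonzero coefficients of a spherical root are at least $1/2$. Thus $\sigma$ contributes at least $c_\sigma/2$ to $h_F$ for each $F$ meeting its support, and
$$\sum_\sigma\frac{c_\sigma}{d_\sigma}\ \leq\ 2\sum_F\frac{h_F}{d_F}\ \leq\ 6\cdot128\,n=768\,n.$$
This is the required estimate.
\end{proof}

\section{Determinants of valuations and the degree}

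In this section, the vector of Proposition \ref{p.deep} is used to compare arbitrary collections of the $\nu_D$ with the bases attached to closed orbits. Volumes and determinants in $N_\R$ are normalized by the lattice $N$.

\begin{definition}\label{d.delta}
Let $\delta(X)$ be the largest value of $|\det(\nu_D)_{D\in\sB}|$, where $\sB\subset\sD$ runs over the subsets with $r$ elements. It is a positive integer, equal to $1$ by convention if $r=0$. For $v\in N_\R$, put
$$A(v):=\max_{u\in\Delta}\,(-\la v,u\ra).$$
\end{definition}

\begin{lemma}\label{l.volume}
For nonnegative numbers $y_D$, we have $A(\sum y_D\nu_D)\leq\sum m_Dy_D$. For $a>0$, we have
$${\rm vol}\{v\in\sV\mid A(v)\leq a\}\leq\binom{r+\rho}{r}\frac{a^r}{r!}.$$
\end{lemma}

\begin{proof}
The first inequality follows from the definition of $\Delta$. Let $Y$ be a closed orbit. As $-K_X$ is ample, the restriction of $H^0(X,-kK_X)$ to $Y$ is a nonzero map of $G$-modules for large $k$. Thus some $B$-eigensection does not vanish identically on $Y$. By Theorem \ref{t.standard} (iv), there is a point $u\in\Delta$ with $s_D(u)=0$ for all $D\supset Y$. It follows that the first inequality is an equality when the sum is over $D\supset Y$.

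Hence $\sC_Y\cap\{A\leq a\}$ is a simplex of volume at most $a^r/r!$. There are at most $\binom{r+\rho}{r}$ cones $\sC_Y$, and they cover $\sV$.
\end{proof}

\begin{proposition}\label{p.det}
If $r\geq1$, then $\delta(X)\leq(64\,n/r)^{4r}$.
\end{proposition}

\begin{proof}
Let $\sB\subset\sD$ have $r$ elements. With $v_0$ as in Proposition \ref{p.deep}, consider the box
$$K:=\Big\{20\,v_0+\sum_{D\in\sB}x_D\nu_D\ \Big|\ 0\leq x_D\leq\frac1{d_D}\Big\}.$$

We claim that $K\subset\sV$. Fix $\sigma\in\Sigma$ and suppose that $\la\nu_D,\sigma\ra>0$. Then $D$ is a color. If it is moved by a root of type (a), then $\sigma$ is a simple root moving $D$ and $\la\nu_D,\sigma\ra=1$. There are at most two such colors. Otherwise, $D$ is the only color moved by some $\alpha$, and $0<\la\nu_D,\sigma\ra\leq\la\alpha^\vee,\sigma\ra$. This forces $\alpha$ to lie in the support of $\sigma$. In both cases, $d_D\geq d_\sigma$. By (\ref{e.18}), every $v\in K$ satisfies
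$$\la v,\sigma\ra\ \leq\ -\frac{20}{d_\sigma}+\frac1{d_\sigma}\sum_{D\in\sD}\la\nu_D,\sigma\ra^+\ \leq\ \frac{-20+2+18}{d_\sigma}=0,$$
as claimed.

By Propositions \ref{p.sum} and \ref{p.deep}, we have $A\leq(20\cdot768+3)n\leq2^{14}n$ on $K$. Thus Lemma \ref{l.volume} and $r+\rho\leq3n$ give
\begin{equation}\label{e.box}
\frac{|\det(\nu_D)_{D\in\sB}|}{\prod_{D\in\sB}d_D}={\rm vol}(K)\leq\Big(\frac{3en}{r}\Big)^r\Big(\frac{2^{14}en}{r}\Big)^r.
\end{equation}

To estimate the denominator, let $k_F$ be the number of simple roots in $F$ that move a color. Together they move at most $2k_F$ colors, and $k_F\leq\sqrt{2d_F}$ by Lemma \ref{l.roots}. Therefore
$$\sum_{D\in\sB}\sqrt{d_D}\ \leq\ r+\sum_F2k_F\sqrt{d_F}\ \leq\ r+2\sqrt2\,(n-r)\ \leq\ 3n.$$
The inequality of arithmetic and geometric means yields $\prod_{D\in\sB}d_D\leq(3n/r)^{2r}$. Since $27e^2\cdot2^{14}<64^4$, the proposition follows from (\ref{e.box}).
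\end{proof}

\begin{proposition}\label{p.degree}
We have $s_E(u)\leq3n\,\delta(X)$ for all $E\in\sD$ and $u\in\Delta$, and
$$(-K_X)^n\leq\big(6n^2\,\delta(X)\big)^n.$$
\end{proposition}

\begin{proof}
Put $b=3n\,\delta(X)$. For the first assertion, we may assume that $u$ is a vertex of $\Delta$. Choose $\sB\subset\sD$ such that the $\nu_D$, $D\in\sB$, form a basis of $N_\R$ and $s_D(u)=0$ for $D\in\sB$. For $E\notin\sB$, write $\nu_E=\sum_{D\in\sB}c_D\nu_D$. By Cramer's rule, $|c_D|\leq\delta(X)$, because the denominator is a nonzero integer. By Proposition \ref{p.sum},
$$s_E(u)=m_E-\sum_{D\in\sB}c_Dm_D\leq\delta(X)\sum_{D\in\sD}m_D\leq b.$$

Fix a closed orbit $Y$. A point $u\in\Delta\cap\frac1kM$ is determined by the $r$ integers $ks_D(u)$ with $D\supset Y$. So there are at most $(kb+1)^r$ such points. By Theorem \ref{t.Luna}, the number $\la\alpha^\vee,\kappa+u\ra$ for $\alpha\in S$ is one of $0$, $s_D(u)+s_{D'}(u)$, $2s_D(u)$ and $s_D(u)$. Hence it is at most $2b$. In Weyl's dimension formula for the highest weight $k(\kappa+u)$, the factor of a root in $R_X$ is therefore at most $2kb+1$, and the other factors are equal to $1$. It follows that
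$$\dim H^0(X,-kK_X)\leq(kb+1)^r(2kb+1)^{n-r}.$$
Letting $k\to\infty$, we obtain $(-K_X)^n\leq n!\,(2b)^n\leq(2nb)^n$.
\end{proof}

\begin{theorem}\label{t.degree}
For all $1\leq r\leq n$,
$$\Big(\frac{2n}r\Big)^{rn/6}\ \leq\ \Deg(n,r)\ \leq\ \Big(\frac{64\,n}r\Big)^{6rn}\ \leq\ \Big(\frac{2n}r\Big)^{36rn}.$$
The lower bound holds already for nonsingular varieties.
\end{theorem}

\begin{proof}
The function $t\mapsto(64n/t)^t$ is increasing on $[1,n]$. In particular, $6n^2\leq(64n/r)^{2r}$, and Proposition \ref{p.det} gives $\delta(X)\leq(64n/r)^{4r}$ for every $X$ of rank at most $r$. Now Proposition \ref{p.degree} proves the second inequality. The third follows from $n/r\geq1$.

If $r\leq n/2$, then $\lfloor n/r\rfloor^3\geq2n/r$ and the first inequality follows from Example \ref{e.tower}. If $r>n/2$ and $n\geq2$, the example of rank $\lfloor n/2\rfloor$ has degree at least $2^{n^2/4}$. This suffices, because
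$$\frac{rn}6\log\frac{2n}r\ \leq\ \frac{n^2}{3e}\ \leq\ \frac{n^2}4\log2.$$
For $n=1$, take $\BP^1$.
\end{proof}

\begin{corollary}\label{c.degree}
The largest degree of a nonsingular spherical Fano variety of dimension $n$ lies between $3^{n^2/6}$ and $2^{36n^2}$. The same holds for locally factorial spherical Fano varieties.
\end{corollary}

\begin{proof}
For the upper bound, take $r=n$ in Theorem \ref{t.degree}. For the lower bound, take $r=\lfloor n/3\rfloor$ in Example \ref{e.tower} if $n\geq3$, and take $\BP^n$ otherwise.
\end{proof}

\begin{remark}\label{r.toric}
For a toric Fano manifold, no translation is needed. The simplex spanned by the origin and any $n$ of the $\nu_D$ lies in $\{A\leq1\}$, and $\sV=N_\R$. Thus Lemma \ref{l.volume} gives $\delta(X)\leq\binom{n+\rho}{n}$ directly, and Proposition \ref{p.degree} becomes $(-K_X)^n\leq\big(6n^2\binom{n+\rho}{n}\big)^n$.
\end{remark}

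\begin{remark}\label{r.Nill}
Local factoriality cannot be weakened to $\Q$-factoriality. The degrees of Gorenstein weighted projective spaces can grow doubly exponentially with the dimension (see \cite{N}).
\end{remark}

\section{Log canonical thresholds of anticanonical divisors}

Proposition \ref{p.degree} bounds the coefficients of $B$-stable anticanonical divisors. We now show that this is enough to bound the singularities of all anticanonical divisors.

\begin{definition}\label{d.alpha}
The {\em alpha invariant} $\alpha(X)$ is the infimum of the log canonical thresholds $\lct(X,\frac1kH)$, over all $k\geq1$ and $H\in|-kK_X|$.
\end{definition}

\begin{lemma}\label{l.lct}
The divisor $D_0=\sum_{D\in\sD}m_DD$ satisfies $\lct(X,D_0)\geq1/(2n^2)$.
\end{lemma}

\begin{proof}
Put $t=1/(2n^2)$. In Theorem \ref{t.standard} (v), write $-K_{\widetilde X}=Z+H$ with $H=\sum m_D\widetilde D$. Spherical varieties have rational singularities and $K_X$ is Cartier, so $K_{\widetilde X}=\pi^*K_X+E$ with $E\geq0$. Then
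$$\pi^*(K_X+tD_0)=K_{\widetilde X}+t(Z+H)-(1-t)E\ \leq\ K_{\widetilde X}+Z+tH.$$
Thus it suffices to show that $(\widetilde X,Z+tH)$ is log canonical. The locus where this fails is closed and $B$-stable. By Borel's fixed point theorem, we need only consider a $B$-fixed point $y$.

The orbit $Y=G\cdot y$ is closed. It is a stratum of $(\widetilde X,Z)$ which is not contained in $H$, and $H|_Y\in|-K_Y|$ by adjunction. Applying inversion of adjunction \cite{Ka} along the components of $Z$ through $y$, we are reduced to showing that $(Y,tH|_Y)$ is log canonical at $y$. For this, it is enough to have ${\rm mult}_y(H|_Y)\leq2n^2$.

We may assume that $\dim Y>0$. Let $\C^\times$ act on the flag variety $Y$ through the sum of the fundamental coweights of the adjoint group, with the sign chosen so that $y$ is the source. The absolute values of the tangent weights at the source and at the sink are heights of roots, hence at most $\dim Y$ by Lemma \ref{l.roots}. The orbit map of a general point extends to a morphism $f:\BP^1\to Y$ joining the source to the sink, whose image is not contained in $H$. The degree of $f^*(-K_Y)$ is the sum of the absolute values of these weights. So ${\rm mult}_y(H|_Y)\leq\deg f^*(-K_Y)\leq2n^2$.
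\end{proof}

\begin{theorem}\label{t.alpha}
Let $1\leq r\leq n$. A locally factorial spherical Fano variety $X$ of dimension $n$ and rank at most $r$ satisfies
$$\alpha(X)\geq(64\,n/r)^{-7r}\geq2^{-42n}.$$
There is a nonsingular one of rank $r$ with $\alpha(X)\leq\lfloor n/r\rfloor^{-r}$.
\end{theorem}

\begin{proof}
By semicontinuity, the members of $|-kK_X|$ with the smallest threshold form a nonempty closed $B$-stable set. This set contains a $B$-fixed point, which has the form $k\sum_Ds_D(u)D$ with $u\in\Delta$. By Proposition \ref{p.degree}, we have $\sum_Ds_D(u)D\leq3n\,\delta(X)D_0$. Hence Lemma \ref{l.lct} and Proposition \ref{p.det} give
$$\alpha(X)^{-1}\leq6n^3\,\delta(X)\leq(64\,n/r)^{7r}\leq64^{7n}.$$
In Example \ref{e.tower}, the point $p_{r,1}$ determines an anticanonical divisor with a component of multiplicity $a_r\geq\lfloor n/r\rfloor^r$. This proves the last assertion.
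\end{proof}

The group does not appear in the estimates $2^{36n^2}$ and $2^{-42n}$. This suggests the following, which we have proved only for spherical varieties.

\begin{conjecture}\label{c.general}
There is a constant $c>1$ such that every Fano manifold $X$ of dimension $n$ satisfies $(-K_X)^n\leq c^{n^2}$ and $\alpha(X)\geq c^{-n}$.
\end{conjecture}

\end{document}
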